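# A short proof of cut admissibility for dynamic hypersequents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerouvillois and Poggiolesi proved that Cut is admissible in their dynamic hypersequent calculus for public announcement logic. We give a short proof for the same calculus, using no structural, inversion or permutation lemma. A terminating proof search produces either a cut-free derivation or a countermodel, and Cut is admissible because it preserves validity. The search also gives a cubic bound on the height of cut-free derivations. Separately, we obtain all the height-preserving admissibility and invertibility results of the original paper from one lemma.

## 1. Introduction

**Previous results.** Lerouvillois and Poggiolesi [1] introduced the calculus $\mathbf{DHS}_{PAL}$ for single-agent public announcement logic (PAL) over S5. Their main theorem is that Cut is admissible [1, Theorem 6.3]. They also prove soundness and completeness for formulas [1, Theorems 5.1 and 5.4].

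Their proof of cut admissibility rests on ten lemmas: general identity, three forms of weakening, invertibility, merge, contraction, a rule (New$^A$), and two permutation lemmas. A double induction follows, with a nested case analysis for atomic cuts and a cascade of cuts for the rule (L□₃). Completeness then requires Cut, a lemma on composed announcements, and the completeness of the Hilbert system for PAL.

To my knowledge, this is the only proof available. Lerouvillois and Straßburger [2] state the theorem for a one-sided version of the calculus and refer to the same proof. The later paper [3] proves cut admissibility for a different calculus, for action models.

**What is new.**

1. Section 3 proves directly that a dynamic hypersequent is derivable exactly when it is valid. Cut admissibility, in the full form of [1], follows in a few lines. The proof assumes no result from the literature.
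2. The proof gives an algorithm that replaces a derivation with cuts by a cut-free one. The height of the output is at most cubic in the size of the end hypersequent (Section 4). The same algorithm decides derivability and extracts countermodels, two tasks left for future work in [1].
3. One lemma gives height-preserving weakening, contraction, merge and invertibility (Section 5).

Sections 4 and 5 are not needed for the main theorem. Unlike the procedure of [1], our algorithm rebuilds the derivation from its conclusion instead of reducing cuts locally.

**Credit.** Reading a countermodel off a failed proof search is the classical method of Beth, Hintikka and Schütte, and we use signed formulas as in Smullyan [4]. The method has been applied to other calculi for PAL by Balbiani, van Ditmarsch, Herzig and de Lima [5] and by Nomura, Sano and Tojo [6]. Explicit assertions that a world survives a sequence of updates appear in the tableaux of Aucher and Schwarzentruber [7]. Our weight is the DHS-complexity of [1], extended to such assertions. With this extension, every rule of the calculus adds only material of smaller weight.

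## 2. The calculus and the theorem

### Formulas and hypersequents

Formulas are given by $A ::= p \mid \neg A \mid A\wedge A \mid \Box A \mid [A]A$. A model $\mathcal M=(W,\sim,V)$ has an equivalence relation $\sim$ and a valuation $V$. Atoms, connectives and $\Box$ have their usual meaning. The model $\mathcal M_A$ is the restriction of $\mathcal M$ to the worlds satisfying $A$, and
$$\mathcal M,w\models[A]B \quad\text{iff}\quad \mathcal M,w\not\models A\ \text{ or }\ \mathcal M_A,w\models B .$$

A *label* is a finite list $\alpha=B_1\cdots B_r$ of formulas. Its prefixes include the empty list $\epsilon$ and $\alpha$ itself. Put $[\alpha]A=[B_1]\cdots[B_r]A$, $\mathcal M_\epsilon=\mathcal M$ and $\mathcal M_{\alpha A}=(\mathcal M_\alpha)_A$. Let $W_\alpha$ be the domain of $\mathcal M_\alpha$, which may be empty.

A *sequent* $M\Rightarrow N$ is a pair of finite multisets of formulas. A *row* (a "dynamic sequent" in [1]) is a nonempty finite collection of sequents with distinct labels,
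$$X=/\!/_{\alpha_1}M_1\Rightarrow N_1\ \cdots\ /\!/_{\alpha_s}M_s\Rightarrow N_s .$$
A *dynamic hypersequent*, or simply *hypersequent*, is a nonempty finite multiset of rows $G=X_1\mid\dots\mid X_m$. The interpretation is
$$X^\tau=\bigvee_i[\alpha_i]\Big(\bigwedge M_i\to\bigvee N_i\Big),\qquad G^\tau=\bigvee_j\Box X_j^\tau .$$
We call $G$ *valid* if $G^\tau$ is true at every world of every model.

### The rules

To write the rules compactly, name the rows $x,y,\dots$ and describe a hypersequent by its *facts*:

- $\mathsf E^x_\alpha$: row $x$ has a sequent labelled $\alpha$;
- $\mathsf T^x_\alpha A$: the formula $A$ occurs on the left of that sequent;
- $\mathsf F^x_\alpha A$: the formula $A$ occurs on its right.

We call $\mathsf E^x_\alpha$ a *cell*. It is the cell of the *signed formulas* $\mathsf T^x_\alpha A$ and $\mathsf F^x_\alpha A$.

The *axioms* are the hypersequents containing both $\mathsf T^x_\alpha p$ and $\mathsf F^x_\alpha p$, for some $x$, $\alpha$ and atom $p$.

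An inference with conclusion $H$ has a *principal fact* in $H$ and one premise for each *alternative* in the table below. The premise is obtained by adding the facts of that alternative to $H$, creating their cells if necessary. The first seven rules are *consuming*: they also delete one occurrence of the principal formula, but keep its cell. The other rules delete nothing.

| Rule | Principal fact | Alternatives | Condition on $H$ |
|---|---|---|---|
| (L¬) | $\mathsf T^x_\alpha\neg A$ | $\mathsf F^x_\alpha A$ | |
| (R¬) | $\mathsf F^x_\alpha\neg A$ | $\mathsf T^x_\alpha A$ | |
| (L∧) | $\mathsf T^x_\alpha (A\wedge B)$ | $\mathsf T^x_\alpha A,\ \mathsf T^x_\alpha B$ | |
| (R∧) | $\mathsf F^x_\alpha (A\wedge B)$ | $\mathsf F^x_\alpha A$ **or** $\mathsf F^x_\alpha B$ | |
| (L[·]) | $\mathsf T^x_\alpha [A]B$ | $\mathsf F^x_\alpha A$ **or** $\mathsf T^x_{\alpha A}B$ | |
| (R[·]) | $\mathsf F^x_\alpha [A]B$ | $\mathsf T^x_\alpha A,\ \mathsf F^x_{\alpha A}B$ | |
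| (R□) | $\mathsf F^x_\alpha\Box A$ | $\mathsf F^y_\alpha A$ | $y$ is a new row |
| (New) | $\mathsf E^x_{\alpha A}$ | $\mathsf E^x_\alpha$ | $\mathsf E^x_\alpha\notin H$ |
| (Recall) | $\mathsf E^x_{\alpha A}$ | $\mathsf T^x_\alpha A$ | $\mathsf E^x_\alpha\in H$ |
| (Lat) | $\mathsf T^x_{\alpha A}\,p$ | $\mathsf T^x_\alpha p$ | $\mathsf E^x_\alpha\in H$ |
| (Rat) | $\mathsf F^x_{\alpha A}\,p$ | $\mathsf F^x_\alpha p$ | $\mathsf E^x_\alpha\in H$ |
| (L□) | $\mathsf T^x_\alpha\Box A$ | $\mathsf F^y_{\alpha_k}B_{k+1}$ **or** … **or** $\mathsf F^y_{\alpha_{r-1}}B_r$ **or** $\mathsf T^y_\alpha A$ | $k$ is greatest with $\mathsf E^y_{\alpha_k}\in H$ |

In the last line, $\alpha=B_1\cdots B_r$ and $\alpha_i=B_1\cdots B_i$, and $y$ is any row that has a prefix of $\alpha$ among its labels. If $k=r$, the only alternative is $\mathsf T^y_\alpha A$.

These are exactly the rules of $\mathbf{DHS}_{PAL}$, with some cases grouped together:

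- (L□) is (L□₁) if $y=x$, it is (L□₂) if $y\ne x$ and $k=r$, and it is (L□₃) if $k<r$. In [1], the maximality of $k$ is forced because the labels in each row of a premise must be distinct. This condition is explicit in [2, Figure 1].
- Each announcement rule includes both versions from [1], according as $\mathsf E^x_{\alpha A}$ is present or absent. As in the rule displayed there, the first premise of (L[·]) does not create this cell.

*Derivable* always means derivable by these rules, without Cut. The *merge* $X\otimes Y$ has the labels of both rows, and at each label it takes the multiset union of their left sides and of their right sides.

**Theorem 1.**

(a) *A hypersequent is derivable if and only if it is valid. In particular, $\Rightarrow A$ is derivable if and only if $A$ is valid.*

(b) *The following rule is admissible, where the contexts $G,H,X,Y$ may be empty:*
$$\frac{G\mid X\,/\!/_\alpha\, M\Rightarrow N,A\qquad\quad H\mid Y\,/\!/_\alpha\, A,P\Rightarrow Q}{G\mid H\mid X\otimes Y\,/\!/_\alpha\, M,P\Rightarrow N,Q}\ (\mathrm{Cut})$$

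## 3. Proof of Theorem 1

### 3.1 The meaning of facts, and soundness

Given a model, we read facts as statements about a world $w$:

- $\mathsf E^w_\alpha$ says that $w\in W_\alpha$;
- $\mathsf T^w_\alpha A$ says that $w\in W_\alpha$ and $\mathcal M_\alpha,w\models A$;
- $\mathsf F^w_\alpha A$ says that $w\in W_\alpha$ and $\mathcal M_\alpha,w\not\models A$.

Thus a true signed formula has a true cell. A *countermodel* of $G$ is a model with ${\sim}=W\times W$, together with a map from the rows of $G$ to worlds that makes every fact of $G$ true. The map need not be injective.

*A hypersequent is valid exactly when it has no countermodel.* Indeed, $X^\tau$ is false at a world exactly when all facts of the row $X$ are true of that world. So $G^\tau$ is false at $w$ exactly when each row has such a world in the $\sim$-class of $w$. We may discard the other classes, because the truth clauses, including those evaluated in updated models, never leave the class of $w$.

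When ${\sim}=W\times W$, the truth clauses give the following.

- **(S1)** For each of the first six rules, the principal fact is true iff all facts of some alternative are true.
- **(S2)** $\mathsf E^w_\epsilon$ is true, and $\mathsf E^w_{\alpha A}$ iff $\mathsf T^w_\alpha A$.

If $\mathsf E^w_\alpha$ is true, we also have:

- **(S3)** $\mathsf T^w_\alpha p$ iff $w\in V(p)$, and $\mathsf F^w_\alpha p$ iff $w\notin V(p)$.
- **(S4)** $\mathsf F^w_\alpha\Box A$ iff $\mathsf F^v_\alpha A$ for some world $v$.
- **(S5)** $\mathsf T^w_\alpha\Box A$ iff, for every world $v$, either $\mathsf T^v_\alpha A$ or $\mathsf F^v_\beta B$ for some prefix $\beta B$ of $\alpha$.

In (S5), the second possibility says that one of the announcements removes $v$, that is, $v\notin W_\alpha$.

An axiom has no countermodel. Moreover, a countermodel of the conclusion of an inference gives a countermodel of some premise. Use (S1) for the first six rules, (S2) for (New) and (Recall), and (S3) for (Lat) and (Rat). For (R□), send the new row to the world $v$ given by (S4). For (L□), apply (S5) to the world of $y$. This world lies in $W_{\alpha_k}$, so none of the first $k$ announcements removes it.

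Hence every derivable hypersequent is valid.

### 3.2 Completeness

**Weights.** Let $|A|$ count the occurrences of atoms and operators in $A$, so that $|[A]B|=|A|+|B|+1$. Put $|B_1\cdots B_r|=|B_1|+\dots+|B_r|$. Define
$$\operatorname{wt}(\mathsf T^x_\alpha A)=\operatorname{wt}(\mathsf F^x_\alpha A)=|\alpha|+|A|,\qquad \operatorname{wt}(\mathsf E^x_\alpha)=|\alpha|+\tfrac12 .$$
Inspection of the table gives:

> **(W)** Every fact in an alternative is lighter than the principal fact. The cell of a signed formula is lighter than that signed formula.

For (Recall), this is the purpose of the $\tfrac12$. For (L□), note that $|\alpha_i|+|B_{i+1}|\le|\alpha|$.

**The search.** Grow a tree upward from a given hypersequent $G$. At a leaf $H$, let $S$ be the set of all facts that occur anywhere on the branch from $G$ to $H$. Call an inference with conclusion $H$ *redundant* if $S$ already contains all facts of one of its alternatives. For (R□), a fact $\mathsf F^y_\alpha A$ with any row $y$ counts. If $H$ is not an axiom and has a non-redundant inference, choose any such inference and put its premises above $H$.

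The search terminates. All facts in the tree use only the atoms of $G$, and by (W) none is heavier than the heaviest fact of $G$. So only finitely many labels and formulas can occur. On any branch, (R□) creates at most one row for each pair $(\alpha,A)$. Hence $|S|$ is bounded in terms of $G$, and every step enlarges $S$.

If all leaves of the final tree are axioms, it is a derivation of $G$. Otherwise fix a leaf $H$ that is not an axiom, with its set $S$. Every inference with conclusion $H$ is redundant. We construct a countermodel of $G$.

**Closure properties of $S$.** These match (S1)–(S5).

- **(C1)** If $S$ contains the principal fact of one of the first six rules, it contains all facts of some alternative.
- **(C2)** If $\mathsf E^x_{\alpha A}\in S$, then $\mathsf T^x_\alpha A\in S$.
- **(C3)** If $\mathsf T^x_\alpha p\in S$, then $\mathsf T^x_\epsilon p\in H$. The same holds for $\mathsf F$.
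- **(C4)** If $\mathsf F^x_\alpha\Box A\in S$, then $\mathsf F^y_\alpha A\in S$ for some row $y$.
- **(C5)** If $\mathsf T^x_\alpha\Box A\in S$, then for every row $y$ of $H$, either $\mathsf T^y_\alpha A\in S$ or $\mathsf F^y_\beta B\in S$ for some prefix $\beta B$ of $\alpha$.

For (C1) and (C4), there are two possibilities. Either the fact was consumed on the branch, and that step added an alternative, or it is still in $H$, and the inference on it is redundant.

For the others, note that cells, signed atoms and facts $\mathsf T^x_\alpha\Box A$ are never deleted. So those in $S$ belong to $H$. In particular, an instance of (New) could not be redundant, so none applies to $H$. The labels of each row are therefore closed under prefixes and include $\epsilon$. It follows that (Recall), (Lat), (Rat) and (L□) apply to every possible principal fact in $S$, with any row $y$ in the case of (L□). Their redundancy gives (C2), (C5) and, by iteration, (C3).

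**The countermodel.** Let $W$ be the set of rows of $H$, let ${\sim}=W\times W$, and put
$$V(p)=\{x:\mathsf T^x_\epsilon p\in H\}.$$
Map each row to itself. We prove by induction on weight that every $\varphi\in S$ is true.

If $\varphi$ is a cell, use (C2), the induction hypothesis and (S2). Otherwise $\varphi$ is a signed formula. Its cell is in $S$ and is lighter, hence true, so (S3)–(S5) are available.

- If $\varphi=\mathsf T^x_\alpha p$, then $x\in V(p)$ by (C3). Apply (S3).
- If $\varphi=\mathsf F^x_\alpha p$, then $\mathsf F^x_\epsilon p\in H$ by (C3). Since $H$ is not an axiom, $x\notin V(p)$. Apply (S3).
- If the formula is compound, then (C1), (C4) or (C5) supplies lighter facts in $S$. They are true by induction. So $\varphi$ is true by (S1), (S4) or (S5), respectively. In the last case we use that every world is a row of $H$.

Since $S$ contains the facts of $G$, this is a countermodel of $G$. Therefore the search yields a derivation whenever $G$ is valid. This proves (a); for its second sentence, note that $\Box A$ is valid exactly when $A$ is.

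### 3.3 Cut

Suppose that both premises of (Cut) are derivable and the conclusion is not. By (a), the conclusion has a countermodel. Let $w$ be the world assigned to the merged row. Then $w\in W_\alpha$.

Assign $w$ to the displayed row of each premise, and keep the assignments for $G$ and $H$. All facts of both premises are then true, except possibly those for the cut formula $A$. If $\mathcal M_\alpha,w\not\models A$, we have a countermodel of the left premise. If $\mathcal M_\alpha,w\models A$, we have one of the right premise. Either case contradicts soundness. This proves (b). ∎

## 4. An explicit bound

**Theorem 2.** *Let $G$ have $m$ rows, and let $n$ be the total size of its formula occurrences, including the entries of its labels. The search returns either a derivation of $G$ of height at most*
$$(m+n)(n+1)(2n+1)$$
*or a countermodel with at most $m+n$ worlds. If $G$ has a derivation with cuts, the first outcome occurs.*

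*Proof.* Start with the pairs $(\alpha,A)$ for the signed formulas $\mathsf T^x_\alpha A$ and $\mathsf F^x_\alpha A$ of $G$, and the pairs $(\beta,B)$ for the prefixes $\beta B$ of its labels. Let $\Sigma$ be the closure of this set under
$$\begin{aligned}
(\alpha,\neg A),\ (\alpha,\Box A)&\ \mapsto\ (\alpha,A),\\
(\alpha,A\wedge B)&\ \mapsto\ (\alpha,A),\ (\alpha,B),\\
(\alpha,[A]B)&\ \mapsto\ (\alpha,A),\ (\alpha A,B).
\end{aligned}$$
A pair $(\alpha,A)$ generates at most $|A|$ pairs, including itself. So $|\Sigma|\le n$.

The following two properties hold of $G$, and each rule in the table passes them jointly from its conclusion to its premises:

- for every signed formula $\mathsf T^x_\alpha A$ or $\mathsf F^x_\alpha A$, either $(\alpha,A)\in\Sigma$ or $A$ is an atom of $G$;
- for every prefix $\beta B$ of a label, $(\beta,B)\in\Sigma$.

Hence a branch uses at most $n+1$ labels and creates at most $n$ new rows. Its formulas are among the at most $n$ subformulas of the formulas and label entries of $G$. Each cell accounts for at most $2n+1$ facts, including itself. So $|S|\le(m+n)(n+1)(2n+1)$, which bounds the height. The worlds of the countermodel are the rows of a leaf, so there are at most $m+n$.

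Finally, the argument of Section 3.3 shows that Cut preserves validity. A hypersequent derived with cuts therefore has no countermodel. ∎

The complexity of PAL itself was determined by Lutz [8]. The new content of Theorem 2 is the bound for this calculus, which does not depend on the number or size of the cuts.

## 5. The height-preserving results from one lemma

The paper [1] also proves that weakening, contraction, merge and inversion do not increase derivation height. Theorem 1 did not need these results, but they too have a short proof.

Define by recursion on weight when a hypersequent $H$ *covers* a fact $\varphi$. This holds if either

1. $\varphi\in H$; or
2. the cell of $\varphi$ is in $H$, $\varphi$ has the form of the principal fact of a consuming rule, and $H$ covers all facts of one of its alternatives. For (R□), the row $y$ may be any row of $H$.

The cell of a covered fact always belongs to $H$. Cells, signed atoms and facts $\mathsf T^x_\alpha\Box A$ are covered only when they belong to $H$. We also have:

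> **(P)** A premise of an inference covers everything that its conclusion covers.

Indeed, the premise retains every fact of the conclusion, except possibly a consumed principal fact, which it covers by clause 2. Induction on weight then gives (P).

Let $f$ map the rows of $G$ to rows of $H$, and let it act on facts by renaming rows. Write $f:G\to H$ if $H$ covers $f\varphi$ for every fact $\varphi$ of $G$.

**Lemma 3.** *If $f:G\to H$ and $G$ has a derivation of height at most $h$, then so does $H$.*

*Proof.* Use induction on $h$. If $G$ is an axiom, so is $H$. Otherwise let the last inference have principal fact $\varphi$, alternatives $P_i$ and corresponding premises $G_i$.

*Case 1: the rule is consuming and $f\varphi\notin H$, or the rule is (New) and $H$ already contains the image of the added cell.* Then $H$ covers all of $fP_i$ for some $i$. For (R□), we extend $f$ here by sending the new row to the row $y$ given by clause 2. Thus $f:G_i\to H$, and the induction hypothesis applies.

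*Case 2: otherwise.* Then $f\varphi\in H$, and the same rule applies to $H$ with principal fact $f\varphi$:

- For (Recall), (Lat) and (Rat), the required cell is the image of a cell of $G$. For (New), the added cell is absent because we are not in Case 1.
- For (R□), extend $f$ by sending the new row to the new row.
- For (L□), use the row $f(y)$. It has all the labels of $y$, so $k$ can only increase, which only removes alternatives.

Each premise $H'$ of this inference is obtained by adding $fP_i$ for some $i$. By (P), $f:G_i\to H'$. So each $H'$ has a derivation of height at most $h-1$, and $H$ has one of height at most $h$. ∎

**Corollary 4.** *Internal, external and dynamic weakening (adding formulas, a row or a labelled sequent), contraction on either side, and merge of two rows are height-preserving admissible. Every rule of the calculus is height-preserving invertible.*

*Proof.* Apply Lemma 3. For weakening and contraction, let $f$ send each row to itself. For merge, let $f$ identify the two merged rows. For inversion, let $f$ send each row to itself and use (P). ∎

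The remaining structural rule of [1], (New$^A$), deletes an empty sequent labelled $\alpha A$ from a row containing $\mathsf T^x_\alpha A$. By (S2), its premise and conclusion have the same countermodels. It is therefore admissible by Theorem 1(a).
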